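# Two barriers for the singular steady state of the Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Colasuonno and Winkler that the singular steady state $u_\star=2(n-2)/|x|^2$ attracts radial solutions from below when $n\ge10$. The proof is one comparison with an explicit function, and it works under the optimal tail condition of Naito and Senba. A second comparison proves the companion instability theorem for $3\le n\le9$, in the stronger form $\|u(\cdot,t)\|_\infty\le C(n)/t$. Only calculus and the weak maximum principle are used.

## 1. Results

Let $n\ge3$, and consider
$$
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v+u\quad\text{in }\mathbb R^n\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1}
$$
A *solution* means a radial pair $(u,v)$ that is smooth and satisfies (1) for $t>0$, with $u\ge0$ continuous and bounded on $\mathbb R^n\times[0,T]$ for every $T$. We write $r=|x|$ and $u_\star(r)=2(n-2)/r^2$.

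It is well known that a solution exists, with $u$ unique, for every continuous radial $u_0$ satisfying
$$
0\le u_0\le u_\star. \tag{2}
$$
See the references given for [CW, Proposition 1.1]. This fact only identifies the solution that the theorems concern; our proofs do not use it.

For $n\ge10$, let
$$
\lambda=\tfrac12\Big(n-2-\sqrt{(n-2)(n-10)}\Big),\qquad 
\lambda_+=\tfrac12\Big(n-2+\sqrt{(n-2)(n-10)}\Big)
$$
be the roots of $X^2-(n-2)X+2(n-2)=0$. For $r\ge1$ put
$$
\psi(r)=\begin{cases} r^{-\lambda},& n\ge11,\\ r^{-\lambda}(1+\log r),& n=10\quad(\text{where }\lambda=4).\end{cases}
$$
The function $\psi$ decreases from $\psi(1)=1$ to $0$.

### Previous results

Colasuonno and Winkler [CW, Theorems 1.2 and 1.3, Proposition 1.4] proved the following under (2). Statement (A) is their main theorem.

**(A)** Let $n\ge10$, and suppose that $u_0\ge u_\star-Cr^{-2-\theta}$ for $r\ge1$, with some $C>0$ and $\theta>\lambda_+$. Then, as $t\to\infty$, $u(\cdot,t)\to u_\star$ locally uniformly in $\mathbb R^n\setminus\{0\}$ and $\|u(\cdot,t)\|_\infty\to\infty$.

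**(B)** Let $3\le n\le9$. Then $\|u(\cdot,t)\|_\infty\le C(n)$ for all $t>t_\star(u_0)$. Moreover, for each $r_0>0$ there is $C(r_0)>0$ such that, for all sufficiently large $t$, the mean of $u_\star-u(\cdot,t)$ over $B_r(0)$ is at least $C(r_0)$ for all $r<r_0$.

Their proof of (A) uses a singularly weighted $L^p$ functional, Hardy's inequality, cut-off estimates at zero and infinity, an auxiliary comparison argument, and Schauder compactness. Their proof of (B) uses two successive comparisons and a Bernstein estimate.

Naito and Senba [NS, Theorems 1.2 and 1.3] recently found the optimal tail condition for blow-up in infinite time. For $n\ge10$ and $0<u_0<u_\star$, they prove:

- if $u_\star-u_0=o(r^{-2}\psi(r))$ as $r\to\infty$, then $\|u(\cdot,t)\|_\infty\to\infty$;
- if $\liminf_{r\to\infty}r^2(u_\star-u_0)/\psi(r)>0$, then $u$ is bounded.

These theorems do not assert convergence to $u_\star$. Their proof uses the family of regular steady states, asymptotic expansions for the Liouville equation $\Delta\phi+e^\phi=0$, and sub- and supersolutions built from solutions of that equation.

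### Statement

We measure the distance from $u_\star$ by the scale-invariant mass deficit
$$
z(r,t)=r^{2-n}\int_0^r s^{n-1}\big(u_\star(s)-u(s,t)\big)\,ds
=2-r^{2-n}\int_0^r s^{n-1}u(s,t)\,ds. \tag{3}
$$

**Theorem 1.** *Let $n\ge10$. Suppose that a solution satisfies $z(\cdot,0)\ge0$ and $z(r,0)=o(\psi(r))$ as $r\to\infty$. Then, as $t\to\infty$,*
$$
\sup_{r\ge r_0}|u(r,t)-u_\star(r)|\to0\quad\text{for every }r_0>0,
\qquad\text{and}\qquad \|u(\cdot,t)\|_\infty\to\infty .
$$

**Theorem 2.** *Let $3\le n\le9$. There is $C=C(n)$ such that every solution with $z(\cdot,0)\ge0$ satisfies*
$$
\|u(\cdot,t)\|_\infty\le C/t\qquad\text{for all }t>0 .
$$

**These theorems contain (A) and (B).** Condition (2) gives $z(\cdot,0)\ge0$.

For $n\ge10$, the function $s^{n-3}\psi(s)$ is increasing. Hence $\int_1^r s^{n-3}\psi(s)\,ds\le r^{n-2}\psi(r)$, and the right side tends to infinity. By (3), the condition $u_\star-u_0=o(r^{-2}\psi)$ therefore implies $z(r,0)=o(\psi)$. So Theorem 1 gives (A), even for all $\theta>\lambda$, as well as the blow-up statement of [NS]. The boundedness statement of [NS] shows that $o$ cannot be replaced by $O$.

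Theorem 2 gives the first part of (B) with $t_\star=1$. The mean of $u_\star$ over $B_r(0)$ is $2n/r^2$, so the second part follows with $C(r_0)=n/r_0^2$ for $t\ge Cr_0^2/n$.

### What is new

The main contribution is the proof of Theorem 1. It consists of checking that the elementary function (9) below is a supersolution. It needs no energy functional, regular steady states, asymptotic expansion, or compactness argument.

Two conclusions also appear to be new: convergence to $u_\star$ under the optimal tail condition, and the universal decay in Theorem 2. The rate $1/t$ is optimal, as time shifts of the self-similar solutions in [BKW, Theorem 1.1] show.

Several underlying ideas are known:

- Comparison of cumulated masses goes back to Jäger and Luckhaus [JL]; see also [BKW, Section 4].
- Rescaled interior gradient estimates are used to pass from mass to density in [NS, Proposition 2.7].
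- For the semilinear heat equation, Pilarczyk [P] controls the distance to the singular steady state by the linearized equation, using heat kernel bounds. Fila and Yanagida [FY] use forward self-similar solutions as barriers.
- Near the origin, the barrier in Section 4 has the rational form used in [CW, Lemma 4.2], where it is credited to Biler and Nadzieja.

No result from these papers is used below.

## 2. The equation for the deficit

For a function $Z(r,t)$, write $\Delta Z=Z_{rr}+\frac{n-1}{r}Z_r$ and
$$
U[Z]=u_\star-r^{1-n}(r^{n-2}Z)_r=\frac{(n-2)(2-Z)-rZ_r}{r^2},
\qquad
P[Z]=Z_t-\Delta Z-U[Z]\,Z. \tag{4}
$$
By (3), $u=U[z]$, and hence $(r^2u)_r=-r\Delta z$. The second equation in (1) gives $rv_r=z-2$. Integrating the first equation over $B_r(0)$ gives
$$
z_t=-r(u_r-uv_r)=-\frac{(r^2u)_r}{r}+uz=\Delta z+uz. \tag{5}
$$
Thus $P[z]=0$. We need two standard facts about this equation.

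**Lemma 3 (comparison).** *Let $G\subset(0,\infty)^2$ be open. Let $Z\in C^{2,1}(G)$ be bounded and nonnegative, and suppose that $D=r^{n-2}(z-Z)$ extends continuously to $\overline G$.*

*(a) If $P[Z]\ge0$ in $G$ and $D\le0$ on $\partial G$, then $z\le Z$ in $G$.*

*(b) If $P[Z]\le0$ in $G$ and $D\ge0$ on $\partial G$, then $z\ge Z$ in $G$.*

*Proof.* We have
$$
r^{n-2}\Delta(z-Z)=D_{rr}-\frac{n-3}{r}D_r,\qquad
uz-U[Z]Z=u(z-Z)-r^{1-n}ZD_r .
$$
Since $P[z]=0$, it follows that
$$
D_t-D_{rr}+\frac{n-3+Z}{r}D_r-uD=-r^{n-2}P[Z]. \tag{6}
$$
Fix $T>0$ and let $K=2+\sup_{t\le T}\|u(\cdot,t)\|_\infty$. For $t\le T$, the function $D$ grows at most polynomially in $r$.

In case (a), suppose that $D>0$ somewhere in $G\cap\{t\le T\}$. Then $e^{-Kt-r}D$ attains a positive maximum over $\overline G\cap\{t\le T\}$ at a point of $G$. At that point,
$$
D_t\ge KD,\qquad D_r=D>0,\qquad D_{rr}\le D .
$$
The left side of (6) is therefore at least $(K-1-u)D>0$, while the right side is at most $0$. This contradiction proves (a). For (b), apply the same argument to $-D$. ∎

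From now on assume $z(\cdot,0)\ge0$. Lemma 3(b), with $Z=0$ and $G=(0,\infty)^2$, gives $z\ge0$. Since also $u\ge0$,
$$
0\le z\le2. \tag{7}
$$

**Lemma 4 (gradient bound).** *Let $0<\rho\le r/2$ and $\rho^2<t$, and put $Q=[r-\rho,r+\rho]\times[t-\rho^2,t]$. For both $f=z$ and $f=2-z$,*
$$
|z_r(r,t)|\le \frac{C_n}{\rho}\,\max_Q f ,
$$
*where $C_n$ depends only on $n$.*

*Proof.* Written out, (5) reads
$$
z_t-z_{rr}=\frac{n-1-z}{r}\,z_r+\frac{n-2}{r^2}\,z(2-z).
$$
The radial variable is at least $\rho$ on $Q$. By (7), both choices of $f$ therefore satisfy
$$
|f_t-f_{rr}|\le2n\big(\rho^{-1}|f_r|+\rho^{-2}f\big)\quad\text{on }Q.
$$
We may assume $\max_Qf>0$. Apply the interior gradient estimate for the one-dimensional heat operator to $F(x,s)=f(r+\rho x,t+\rho^2s)/\max_Qf$. This textbook estimate is stated and proved in the Appendix; here $\Lambda=2n$. ∎

## 3. Proof of Theorem 1

By (4),
$$
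P[Z]=(Z_t-\Delta Z-u_\star Z)+r^{1-n}(r^{n-2}Z)_r\,Z .
$$
The choice of $\lambda$ gives $(\Delta+u_\star)r^{-\lambda}=0$. So for $Z=r^{-\lambda}h$ and $d=n-2\lambda$,
$$
P[Z]=r^{-\lambda}\Big(h_t-h_{rr}-\frac{d-1}{r}h_r\Big)+r^{1-n}(r^{n-2}Z)_r\,Z. \tag{8}
$$
Since $\lambda\le(n-2)/2$, we have $n-2-\lambda\ge4$ and $d\ge2$. When $n=10$, $d=2$.

**The barrier.** For $a,A>0$, define on $G=(a,\infty)\times(0,\infty)$
$$
\boxed{\,Z(r,t)=2\psi(r/a)+A\,r^{-\lambda}g(r,t),\qquad 
g=\frac{\sqrt\tau}{\tau+r^2},\qquad \tau=1+4t.\,} \tag{9}
$$
This function is positive and bounded. We check that both terms in (8) are nonnegative.

The functions $r^{n-2}\psi(r/a)$ and $r^{n-4-\lambda}\cdot r^2g$ increase in $r$. Hence the second term is nonnegative.

For the first term, write $h=2r^\lambda\psi(r/a)+Ag$. The first summand is constant if $n\ge11$, and is an affine function of $\log r$ if $n=10$, where $d=2$. In both cases it contributes zero. For $g$, put $\sigma=\tau+r^2$ and compute
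$$
\frac{g_t}{g}=\frac2\tau-\frac4\sigma,\qquad 
\frac{g_r}{g}=-\frac{2r}{\sigma},\qquad 
\frac{g_{rr}}{g}=-\frac2\sigma+\frac{8r^2}{\sigma^2}.
$$
Because $g_r\le0$ and $d\ge2$,
$$
g_t-g_{rr}-\frac{d-1}{r}g_r\ \ge\ g_t-g_{rr}-\frac1r g_r
=\frac{2(\tau-r^2)^2}{\tau\sigma^2}\,g\ \ge0 .
$$
Thus $P[Z]\ge0$ for all $a,A>0$.

**Comparison.** Fix $a>0$. On the line $r=a$ we have $Z\ge2\ge z$.

As $r\to\infty$, $\psi(r/a)/\psi(r)\to a^\lambda>0$. The hypothesis therefore gives $R>a$ such that $z(r,0)\le2\psi(r/a)$ for $r\ge R$. Choose $A=2R^\lambda(1+R^2)$. Then $Z(r,0)\ge2\ge z(r,0)$ for $a\le r\le R$.

So $z\le Z$ on $\partial G$, and Lemma 3(a) yields
$$
0\le z(r,t)\le 2\psi(r/a)+\frac{A\,r^{-\lambda}}{\sqrt{1+4t}}\qquad(r\ge a,\ t\ge0).
$$

**Conclusion.** Fix $\rho>0$. For every $a<\rho$, the last bound gives
$$
\limsup_{t\to\infty}\ \sup_{r\ge\rho}z(r,t)\le2\psi(\rho/a).
$$
Letting $a\to0$ shows that $z(\cdot,t)\to0$ uniformly on $[\rho,\infty)$. By Lemma 4, $z_r(\cdot,t)\to0$ uniformly on $[2\rho,\infty)$. Hence
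$$
u_\star-u=\frac{(n-2)z}{r^2}+\frac{z_r}{r}\longrightarrow0
\qquad\text{uniformly on }[2\rho,\infty).
$$
Since $\rho$ is arbitrary, this is the first assertion. It implies $\liminf_{t\to\infty}\|u(\cdot,t)\|_\infty\ge u_\star(r)$ for every $r>0$. Letting $r\to0$ gives the second assertion. ∎

## 4. Proof of Theorem 2

We construct a self-similar subsolution that falls from $2$ on the axis $r=0$ to $0$ on a parabola.

**The profile.** For $\ell>0$ put
$$
m(\ell)=2(1-e^{-\ell}),\qquad p(\ell)=\frac{(\ell-3)_+}{30},\qquad k(\ell)=m(\ell)+p(\ell)^2 .
$$
Where $p>0$, we have $m>2(1-e^{-3})>15/8$. Since $k^2\ge4mp^2$, it follows that
$$
p^2\le\tfrac{2}{15}k^2\qquad\text{for all }\ell>0. \tag{10}
$$

The equation
$$
\xi\,\ell'(\xi)=k(\ell(\xi))
$$
is solved by $\ell=\log(1+\xi^2)$ as long as $\ell\le3$. Continue this solution to the right. The function $k$ is positive, of class $C^1$, and grows quadratically. Hence $\ell$ is increasing, of class $C^2$, and tends to $+\infty$ at a finite point $\xi_0$.

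The quotient $m(\ell(\xi))/\xi^2$ is positive and continuous on $(0,\xi_0)$, with limits $2$ and $2/\xi_0^2$ at the endpoints. So there are absolute constants $c,C_0>0$ such that
$$
15c\,\xi^2\le m(\ell(\xi))\le C_0\,\xi^2\qquad(0<\xi<\xi_0). \tag{11}
$$

**The barrier.** On $G=\{(r,t):t>0,\ 0<r<\xi_0\sqrt{ct}\}$ define
$$
Z(r,t)=2e^{-\ell(\xi)}=2-m,\qquad \xi=\frac{r}{\sqrt{ct}} .
$$
Here and below, $m$, $p$, $k$ and $k'=dk/d\ell$ are evaluated at $\ell(\xi)$. We have $rZ_r=-kZ$ and $k'=Z+p/15$. Also,
$$
r^2Z_t=\tfrac12c\,\xi^2kZ,\qquad 
r^2\Delta Z=\big(k^2-kk'-(n-2)k\big)Z,\qquad 
r^2U[Z]=(n-2)m+kZ .
$$
Therefore
$$
-\frac{r^2P[Z]}{Z}=k^2-(n-2)p^2-\frac{pk}{15}-\frac{c\,\xi^2k}{2}.
$$
Since $n-2\le7$, (10) gives $(n-2)p^2\le\frac{14}{15}k^2$. It also gives $p\le k/2$. By (11), $c\xi^2\le k/15$. Consequently
$$
-\frac{r^2P[Z]}{Z}\ge k^2\Big(1-\frac{14}{15}-\frac1{30}-\frac1{30}\Big)=0 ,
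$$
that is, $P[Z]\le0$.

**Comparison.** The boundary of $G$ consists of the axis $r=0$, including the point $(0,0)$, and the parabola $\xi=\xi_0$. The function $D=r^{n-2}(z-Z)$ extends continuously by $0$ to the axis, because $z$ and $Z$ are bounded. On the parabola, $Z$ extends continuously by $0$, so $D\ge0$ there by (7).

Lemma 3(b) now gives $2-z\le m\le C_0\xi^2$ in $G$. Outside $G$ we have $2-z\le2\le C_0\xi_0^2\le C_0\xi^2$. With $C_1=C_0/c$, we obtain
$$
0\le2-z(r,t)\le\min\{2,\ C_1r^2/t\}\qquad(r,t>0). \tag{12}
$$

**Conclusion.** Apply Lemma 4 with $f=2-z$ and $\rho=\frac12\min\{r,\sqrt t\}$.

- If $r\le\sqrt t$, then (12) gives $\max_Qf\le3C_1r^2/t$. Hence $|z_r|\le6C_nC_1\,r/t$.
- If $r>\sqrt t$, then $\max_Qf\le2$ gives $|z_r|\le4C_n/\sqrt t\le4C_n\,r/t$.

In both cases,
$$
u=\frac{(n-2)(2-z)}{r^2}-\frac{z_r}{r}\le\frac{C(n)}{t}.
$$
The bound extends to $r=0$ by continuity. ∎

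## Appendix. The interior gradient estimate

For completeness we prove the classical estimate used in Lemma 4, by the usual odd reflection argument.

**Lemma 5.** *Let $\Lambda\ge1$. Suppose that $F\in C^{2,1}([-1,1]\times[-1,0])$ satisfies $|F|\le1$ and $|F_t-F_{xx}|\le\Lambda(1+|F_x|)$. Then $|F_x(0,0)|\le33\Lambda$.*

*Proof.* Put $\delta(x,t)=1-\max\{|x|,\sqrt{|t|}\}$, and let $S=\max\delta|F_x|$ be attained at $(x_0,t_0)$. We may assume $S>0$, so that $\delta_0=\delta(x_0,t_0)\in(0,1]$. Let $\eta=\delta_0/(8\Lambda)$.

On $[x_0-\eta,x_0+\eta]\times[t_0-\eta^2,t_0]$ we have $\delta\ge\delta_0-\eta\ge\delta_0/2$. Hence $|F_t-F_{xx}|\le E:=\Lambda(1+2S/\delta_0)$ there. On $[0,\eta]\times[-\eta^2,0]$ define
$$
\phi(y,s)=\frac{F(x_0+y,t_0+s)-F(x_0-y,t_0+s)}{2},\qquad 
\beta(y,s)=-\frac{s}{\eta^2}+\Big(\frac1{\eta^2}+E\Big)\,y(2\eta-y).
$$
Then $|\phi_s-\phi_{yy}|\le E\le\beta_s-\beta_{yy}$. On $y=0$ we have $\phi=0\le\beta$. On $y=\eta$ and on $s=-\eta^2$ we have $|\phi|\le1\le\beta$. The weak maximum principle gives $|\phi|\le\beta$.

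Set $s=0$, divide by $y$, and let $y\to0$. This gives $|F_x(x_0,t_0)|\le2/\eta+2\eta E$. Multiplying by $\delta_0$, we get $S\le16\Lambda+\frac14+\frac S2$. Therefore $|F_x(0,0)|\le S\le33\Lambda$. ∎
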